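\documentclass{article}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\begin{titlepage}
\vspace*{10mm}
\begin{center}
{\large\bfseries Drift and diffusion of any number of particles in
discrete-time exactly-solvable exclusion processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{3\baselineskip}
\begin{abstract}
\noindent The drift and diffusion rates of the exclusion processes of
\cite{RK}, known there for two particles, are obtained for any number $n$ of
particles, any initial configuration, and the whole three-parameter family
of \cite{Pov}. At large times the lag of the last particle is distributed as
the largest eigenvalue of the $n\times n$ Moshe--Neuberger--Shapiro random
matrix, and these laws determine the law of every other particle. The
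diffusion rate strictly exceeds the free one whenever the collisions have an
asymmetry $\gamma>0$. The excess is not proportional to $\gamma^2$, as had
been expected. For large $n$ the rate is an explicit function of $n\gamma$,
asymptotic to $2n\gamma/9$ times the free rate.
\end{abstract}
\vspace*{\baselineskip} PACS numbers: 05.40.-a, 02.50.Ga, 02.10.Yn
\end{titlepage}

\section{Introduction}
Exclusion processes on a line are among the few interacting systems whose
time dependence can be found exactly. A finite cluster of particles spreads
out, so its collisions become rare. They nevertheless displace the particles
by an amount of order $\sqrt t$, and hence change the diffusion rate at all
times.

In \cite{GS}, the coordinate Bethe ansatz gave the conditional probabilities
of the totally asymmetric exclusion process, and the diffusion rate of two
particles. In \cite{AKK}, pushing was added. In \cite{RK}, Roshani and
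Khorrami introduced a discrete-time family with hopping probability
$\alpha$, in which blocking and pushing have weights $\lambda$ and
$\mu=1-\lambda$. For two particles they found the diffusion rate
$\alpha(1-\alpha)[1+(\lambda-\mu)^2(\frac12-\frac1\pi)]$. They left the case
of more particles open, and argued that the excess over $\alpha(1-\alpha)$
should remain proportional to $(\lambda-\mu)^2$. In \cite{Pov}, a
three-parameter solvable family (the $q$-Hahn process) was found, which
contains theirs. Its contour-integral solution and conditional probabilities
were established in \cite{Cor,BCPS}.

In \cite{TW1,LeeW}, finite-time laws of a tagged particle were obtained for
related continuous-time models. In \cite{TW2,LeeW,BO}, their large-time
limits were found for infinitely many particles in a step configuration.
These limits are Fredholm determinant expressions in Mehler's kernel. In
\cite{LW}, it was noticed that such formulas have the same structure as
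those of the Moshe--Neuberger--Shapiro (MNS) matrix model \cite{MNS,Joh}.
For finitely many particles, totally asymmetric collisions lead to the
Gaussian unitary ensemble (GUE) \cite{Bar,GTW}, and symmetric ones to
Gaussian order statistics \cite{Har}. Brownian particles with partially
asymmetric collisions were constructed in \cite{KPS}. For infinitely many of
them, Tracy--Widom fluctuations were derived formally in \cite{SS}, and a
limit to the stationary KPZ equation is given in \cite{BBR}.

Here the large-time problem is solved for every finite $n$ and every
asymmetry. Section 2 defines the processes and shows that the evolution
commutes with a random removal of particles. Section 3 gives the conditional
probabilities that are needed. These two sections adapt known methods. To my
knowledge, the results of the following ones are new for partial asymmetry
and $n>2$. Section 4 identifies the large-time laws, sections 5 and 6 give
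the drift and diffusion rates, section 7 treats large $n$, and section 8
concludes.

The main result is as follows. Let $q=\mu/\lambda\le1$ and
$\gamma=(1-q)/(1+q)=\lambda-\mu$, and let $\Lambda_m$ be the largest
eigenvalue of the $m\times m$ MNS matrix, normalized as in (\ref{mns}). Then
the diffusion rate of $n$ particles is $\alpha(1-\alpha)D_n$, where $D_n$ is
the variance of $\Lambda_m$ when the size $m\in\{1,\dots,n\}$ is itself
random, with probabilities
$$
w_m=\frac{(1-q^n)(1-q^{n-1})\cdots(1-q^{n-m+1})}{n\,(1-q^m)}.
$$
One has $D_n>1$ for all $n\ge2$ and $\gamma>0$, and $D_n\sim2n\gamma/9$
whenever $n\gamma\to\infty$.

\section{The family of exclusion processes}
Fix $0<\alpha<1$, $0\le q\le1$ and $\theta\ge0$, and put
$$
\sigma^2:=\alpha(1-\alpha),\quad\gamma:=\frac{1-q}{1+q},\quad
[k]:=\sum_{i=0}^{k-1}q^i,\quad(a;q)_k:=\prod_{i=0}^{k-1}(1-aq^i),
$$
with $0^0=1$, $[k]!:=[1]\cdots[k]$ and $\qb kj:=[k]!/([j]!\,[k-j]!)$.
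The particles are at $x_1<\dots<x_n$. It is convenient to use
$z_j:=x_j-j$, so that a block of adjacent particles has a common value of
$z$. In one time step, independently in each block, the foremost $j$ of its
$k$ particles advance one site with probability
\begin{equation}\label{phi}
\varphi(j|k):=\qb kj\,\omega(j,k-j),
\end{equation}
where
$$
\omega(j,l):=\frac1{N_{j+l}}\prod_{i=0}^{j-1}(\alpha+\theta[i])
\prod_{i=0}^{l-1}(1-\alpha q^i+\theta[i]),\qquad
N_k:=\prod_{i=0}^{k-1}(1+\theta[i]).
$$
This is the family of \cite{Pov} for $q\ge0$, with $\nu=\theta/(1-q+\theta)$
in the notation used there, together with its limits at $q=1$. Since
$[l]+q^l[j]=[j+l]$,
\begin{equation}\label{urn}
\omega(j,l)=\omega(j,l+1)+q^l\,\omega(j+1,l).
\end{equation}
Iteration gives $\omega(i,0)=\sum_j\qb{k-i}{j-i}\omega(j,k-j)$, that is,
\begin{equation}\label{mom}
\sum_j\varphi(j|k)\qb ji=\qb ki\,\omega(i,0).
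\end{equation}
The case $i=0$ is the normalization of $\varphi$.

The interaction can be replaced by a boundary condition, by the binomial
formula of \cite{Pov}. If two symbols satisfy
$(1+\theta)BA=\theta AA+(q-\theta)AB+(1-q+\theta)BB$, then
\begin{equation}\label{bin}
(\alpha A+(1-\alpha)B)^k=\sum_j\varphi(j|k)\,A^jB^{k-j}.
\end{equation}
The following check includes $q=1$. With $E:=A-B$ the relation reads
$BE=qEB+\theta E^2$, so $BE^i=q^iE^iB+\theta[i]E^{i+1}$. By induction,
$$
(B+\alpha E)^k=\sum_i\qb kiN_i\,\omega(i,0)E^iB^{k-i},\qquad
A^j=\sum_i\qb jiN_i\,E^iB^{j-i},
$$
and (\ref{bin}) follows from (\ref{mom}).

Let $U(\mathbf z,\mathbf z')$ be the probability of a step from $\mathbf z$
to $\mathbf z'$, and let $T_j$ increase the argument $z_j$ by one. Suppose
that a function $f$ on $\mathbb Z^n$ satisfies
\begin{equation}\label{bc}
\big[(1+\theta)T_j-\theta T_jT_{j+1}-(q-\theta)T_{j+1}-(1-q+\theta)\big]f=0
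\quad\hbox{at }z_j=z_{j+1}.
\end{equation}
Read each block from front to rear, with $A$ for a particle that advances
and $B$ for one that rests. Then (\ref{bin}) shows that, for ordered
$\mathbf z$,
\begin{equation}\label{free}
\sum_{\mathbf z'}U(\mathbf z,\mathbf z')f(\mathbf z')
=\prod_{j=1}^n(1-\alpha+\alpha T_j)\,f(\mathbf z).
\end{equation}

Put $\Omega(\mathbf z):=\prod_{\rm blocks}N_k/[k]!$ and
$\mathbf z^*:=(-z_n,\dots,-z_1)$. The quantity
$\Omega(\mathbf z)U(\mathbf z,\mathbf z')$ is a product of one factor for
each advancing group and one for each resting group. These groups are the
same in the reversed and reflected step, so \cite{Pov}
\begin{equation}\label{rev}
\Omega(\mathbf z)\,U(\mathbf z,\mathbf z')
=\Omega(\mathbf z')\,U(\mathbf z'^*,\mathbf z^*).
\end{equation}
For $\theta=q$ one has $\Omega=1$. The reflection then turns (\ref{free})
and (\ref{bc}) into the master equation of \cite{RK} and its boundary
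condition
$$
P(x,x)=\lambda P(x,x+1)+\mu P(x-1,x),\qquad q=\mu/\lambda.
$$
The case $\mu>\lambda$ is reduced to this one by $x_j\to t-x_{n+1-j}$, which
replaces $(\alpha,\lambda,\mu)$ with $(1-\alpha,\mu,\lambda)$. So the whole
family of \cite{RK} is covered, with $\gamma=|\lambda-\mu|$.

Now delete one entry of $\mathbf z$, choosing $z_i$ with probability
$q^{i-1}/[n]$. \emph{This removal commutes with the time step.} To see this,
choose the label first, and condition on the block that contains it, of size
$k$. The label is the $i$-th from the rear of that block with probability
$q^{i-1}/[k]$. If the step is made before the removal, the probability that
exactly $j$ of the other particles of the block have advanced is
$$
\varphi(j|k)\frac{[k-j]}{[k]}+\varphi(j+1|k)\frac{q^{k-1-j}[j+1]}{[k]}
=\varphi(j|k-1),
$$
by (\ref{urn}). The same is obtained if the removal is made first, and the
other blocks are not affected. This property is a $q$-analogue of the
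consistency of \cite{CGR}, and is closely related to $q$-exchangeability
\cite{GO} and to the dualities of \cite{Cor,Kuan}.

Call $r=n+1-j$ the rank of particle $j$, so that the leader has rank 1.
After $n-m$ removals, the surviving ranks are $r_1<\dots<r_m$ with
probability $q^{\sum(r_i-i)}/\qb nm$. Indeed, each removed particle ahead of
a survivor contributes a factor $q$, the sum over the orders of removal gives
$[n-m]!$, and the denominators give $[n]!/[m]!$. Looking at the last
survivor, one finds for any function $f$
\begin{equation}\label{samp}
\sum_{r=m}^nq^{r-m}\qb{r-1}{m-1}\av{f(z_{n+1-r}(t))}
=\qb nm\av{f(z_1(t))}_m.
\end{equation}
Here $\av\cdot_m$ refers to the $m$-particle process started from the
survivors of the initial configuration. Inversion of the $q$-binomial
transform gives
\begin{align}\label{inv}
\av{f(z_{n+1-r}(t))}&=\sum_{m=r}^na_{r,m}\,\av{f(z_1(t))}_m,\nonumber\\
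a_{r,m}&:=(-1)^{m-r}q^{(m-r)(m-r+1)/2}\qb{m-1}{r-1}\qb nm.
\end{align}
The $q$-binomial theorem performs the sum over $r$, and the signs disappear:
\begin{equation}\label{mix}
\frac1n\sum_{j=1}^n\av{f(z_j(t))}=\sum_{m=1}^nw_m\av{f(z_1(t))}_m,\qquad
w_m:=\frac1n\qb nm(q;q)_{m-1}.
\end{equation}
The $w_m$ are nonnegative, and $f=1$ shows that their sum is one.

\section{The conditional probability}
By (\ref{inv}), it is enough to know the law of the last of $m$ particles.
It is found by the nested-contour method of \cite{Cor}. Define
$$
M(\eta):=1+\frac{q(\eta-1)}{1+\theta-\theta\eta},\qquad
R(\xi,\eta):=\frac{\xi-\eta}{(1+\theta-\theta\eta)\,(\xi-M(\eta))},
$$
and, for $h(\xi)=1/(\xi-1)$ or $h(\xi)=1/\xi$,
\begin{equation}\label{int}
I_h(\mathbf y,s,t):=\oint\prod_{j<k}R(\xi_j,\xi_k)\prod_{j=1}^m
\xi_j^{\,y_j-s}(1-\alpha+\alpha\xi_j)^t\,h(\xi_j)\frac{\dd\xi_j}{2\pi i}.
\end{equation}
The contours are $|\xi_j|=e^{\epsilon b_j}$, where $b_j:=m+1-j$ and
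$\epsilon>0$ is small. The Taylor coefficients of $M$ are nonnegative,
$M(1)=1$, and $M'(1)=q$. Hence, for $j<k$,
\begin{equation}\label{sep}
|\xi_j-M(\xi_k)|\ge|\xi_j|-M(|\xi_k|)\ge\epsilon/2.
\end{equation}
This remains true if $|\xi_j|$ is increased or $|\xi_k|$ is decreased.

As a function of $\mathbf y$, $I_h$ evolves by the right-hand side of
(\ref{free}). It also satisfies (\ref{bc}). Indeed, the operator in
(\ref{bc}) produces the denominator of $R(\xi_j,\xi_{j+1})$. The $j$-th
contour can then be shrunk onto the next one, and the integrand is
antisymmetric in $\xi_j,\xi_{j+1}$. So for ordered $\mathbf y$,
$I_h(\mathbf y,s,t)$ is the expectation of $I_h(\mathbf z(t),s,0)$ given
$\mathbf z(0)=\mathbf y$.

Let $t=0$. If $y_1<s$, the integral vanishes, as one sees by sending the
first contour to infinity. If $y_1\ge s$ and $h=1/(\xi-1)$, the only pole
inside the last contour is $\xi_m=1$. Since $R(\xi,1)=1$, the residue is the
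same integral with $m-1$ variables, and so the value is 1. Therefore
\begin{equation}\label{Q}
Q_t(s):=\mathrm{Prob}\big(z_1(t)\ge s\mid\mathbf z(0)=\mathbf y\big)
=I_{1/(\xi-1)}(\mathbf y,s,t).
\end{equation}
Together with (\ref{inv}), this gives the law of every particle, for all
times and all initial configurations.

For $h=1/\xi$ and $t=0$, the integral also vanishes if $y_m>s$. In the
remaining case $y_1=\dots=y_m=s$, one integrates over
$\xi_m,\xi_{m-1},\dots$ in turn. The variable $\xi_{m-i}$ then has a single
pole, at the $i$-th iterate of 0 under $M$, which is $1-q^i/(1+\theta[i])$.
It contributes the factor $1/(1+\theta[i])$, so the value is $1/N_m$. Using
(\ref{rev}), one arrives at the conditional probability for $n$ particles
that start as one block:
\begin{equation}\label{joint}
P(\mathbf z,t;\mathbf 0,0)=[n]!\;\Omega(\mathbf z)\,I_{1/\xi}(\mathbf z^*,0,t).
\end{equation}

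\section{The large-time distributions}
In (\ref{Q}), fix $\mathbf y$ and put
$$
\epsilon=\frac1{\sigma\sqrt t},\qquad s=\alpha t-\frac x\epsilon,\qquad
\xi_j=e^{\epsilon u_j},\qquad u_j=b_j+iv_j,\quad|v_j|\le\frac\pi\epsilon.
$$
Below, $c$ and $C$ are positive constants independent of $t$ and $x$. From
$$
|1-\alpha+\alpha\xi|^2=(1-\alpha+\alpha|\xi|)^2
-2\sigma^2|\xi|(1-\cos\epsilon v),
$$
the factor $\xi^{-\alpha t}(1-\alpha+\alpha\xi)^t$ is bounded by
$Ce^{-cv^2}$. It tends to $e^{u^2/2}$. Also
$|\dd\xi/(\xi-1)|\le C|\dd u|$, and $|R(\xi_j,\xi_k)|\le C|u_j-u_k|$ by
(\ref{sep}). By dominated convergence $Q_t(s)$ tends, locally uniformly in
$x$, to
\begin{equation}\label{F}
F_m(x):=\int_{\mathrm{Re}\,u_j=b_j}\;\prod_{j<k}\frac{u_j-u_k}{u_j-qu_k}
\prod_{j=1}^me^{u_j^2/2+xu_j}\frac{\dd u_j}{2\pi i\,u_j}.
\end{equation}

The same bounds give $Q_t(s)\le Ce^x$ for $x\le0$. For $x\ge0$, move the
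last contour to $\mathrm{Re}\,u_m=-m^2$. Then $\mathrm{Re}\sum u_j\le-1$, so
the new integral is at most $Ce^{-x}$. The residue at $\xi_m=1$ is the
integral with $m-1$ variables, so by induction $1-Q_t(s)\le Ce^{-x}$. Hence
$F_m$ is the distribution function of a random variable $\Lambda_m$, and
\begin{equation}\label{lim}
\frac{\alpha t-z_1(t)}{\sigma\sqrt t}\longrightarrow\Lambda_m
\quad\hbox{in law and with all moments.}
\end{equation}
The limit does not depend on $\alpha$, $\theta$ or $\mathbf y$. In (\ref{F})
one has $|u_j-qu_k|\ge1$, so the tail bounds on $F_m$ are uniform in $q$.
Thus $F_m$ and its moments are continuous in $q\in[0,1]$.

Let $g$ and $\Phi$ be the standard normal density and distribution function.
Clearly $F_1=\Phi$, and $F_m=\Phi^m$ for $q=1$. For $0<q<1$, all contours in
(\ref{F}) can be moved to $\mathrm{Re}\,u=1$, by linear interpolation,
without meeting a pole. The next steps follow the route of
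\cite{TW2,LeeW} to Mehler's kernel. The sum of
$\prod_{j>k}(u_j-qu_k)/(u_j-u_k)$ over all permutations of the variables is
$[m]!$ \cite[III.1]{Mac}, and Cauchy's determinant is
$$
\det\Big[\frac1{u_j-qu_k}\Big]=\frac{q^{m(m-1)/2}}{(1-q)^m\prod_ju_j}
\prod_{j\ne k}\frac{u_j-u_k}{u_j-qu_k}.
$$
So symmetrization gives
$$
F_m(x)=\frac{(q;q)_m}{m!\,q^{m(m-1)/2}}\int\det\Big[\frac1{u_j-qu_k}\Big]
\prod_{j}e^{u_j^2/2+xu_j}\frac{\dd u_j}{2\pi i}.
$$
Write $1/(u_j-qu_k)=\int_0^\infty e^{-\tau_j(u_j-qu_k)}\dd\tau_j$. The
integrals over $u$ are then Gaussian and give $\det[g(x-\tau_j+q\tau_k)]$.
With $x_j:=x-(1-q)\tau_j$, the argument of $g$ is $(x_j-qx_k)/(1-q)$. For
every permutation $j\to j'$,
$$
\sum_j(x_j-qx_{j'})^2=(1-q)^2\sum_jx_j^2+q\sum_j(x_j-x_{j'})^2.
$$
One arrives at $F_m(x)=\int_{(-\infty,x]^m}\rho_m$, where
\begin{equation}\label{mns}
\rho_m(x_1,\dots,x_m):=\frac{(q;q)_m}{m!\,q^{m(m-1)/2}}\det[K(x_j,x_k)]
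\end{equation}
and
\begin{align}\label{K}
K(x,x')&:=\frac{\sqrt{g(x)g(x')}}{1-q}
\exp\Big[-\frac{q(x-x')^2}{2(1-q)^2}\Big]\nonumber\\
&=\frac1{\sqrt\gamma}\sum_{k\ge0}q^k\,
\psi_k\Big(\frac x{\sqrt\gamma}\Big)\psi_k\Big(\frac{x'}{\sqrt\gamma}\Big).
\end{align}
The second line is Mehler's formula, in which $\psi_k$ are the orthonormal
Hermite functions with $\psi_0^2=g$. By the Cauchy--Binet formula, $\rho_m$
describes $m$ free fermions at the points $x_j/\sqrt\gamma$ in a harmonic
trap, which occupy the levels $k_1<\dots<k_m$ with probability proportional
to $q^{k_1+\dots+k_m}$. Up to scale, this is the eigenvalue density of the
MNS matrix model \cite{MNS,LW}.

So \emph{the limit $\Lambda_m$ in (\ref{lim}) is the largest eigenvalue of
the $m\times m$ MNS matrix}. At $q=0$ it is, by continuity, the largest GUE
eigenvalue, as in \cite{Bar,GTW}. By (\ref{inv}), the scaled lag
$(\alpha t-z_{n+1-r}(t))/(\sigma\sqrt t)$ of the particle of rank $r$
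converges, in law and with all moments, to a variable $\chi_r$ with
\begin{equation}\label{G}
G_r(x):=\mathrm{Prob}(\chi_r\le x)=\sum_{m=r}^na_{r,m}F_m(x).
\end{equation}

Two consequences may be noted. The first concerns high ranks. For fixed
$0<q<1$, Theorem 2(a) of \cite{LW} states that
$m^{1/6}(\Lambda_m/\sqrt\gamma-2\sqrt m)$ tends to the GUE Tracy--Widom law.
The last of $m$ survivors has rank at least $m$. For $m\le r$, its rank is at
most $r$ with probability
$\qb rm/\qb nm\ge1-q^{r-m+1}/(1-q)$. Since $G_r$ decreases with $r$,
$$
F_r\le G_r,\qquad\Big(1-\frac{q^{r-m+1}}{1-q}\Big)G_r\le F_m.
$$
Taking $m=r-\lfloor r^{1/4}\rfloor$, one sees that
$r^{1/6}(\chi_r/\sqrt\gamma-2\sqrt r)$ also tends to the Tracy--Widom law as
$r\to\infty$, uniformly in $n\ge r$.

The second concerns the Brownian particles $Y_1\le\dots\le Y_m$ of
\cite{KPS,SS}, started at the origin. They obey
$Y_j=B_j-\lambda L_j+\mu L_{j-1}$, where the $B_j$ are independent standard
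Brownian motions, $L_j$ is continuous and grows only when $Y_j=Y_{j+1}$, and
$L_0=L_m=0$. For $q=\mu/\lambda\le1$,
\begin{equation}\label{BM}
-Y_1(1)\ \hbox{ has exactly the law of }\ \Lambda_m.
\end{equation}
This follows by the martingale argument of \cite{War,SS}. Let
$f(\mathbf y,\tau)$ be (\ref{F}) with the exponents replaced by
$\tau u_j^2/2+y_ju_j$. It solves the heat equation, and by antisymmetry
$(\partial_j-q\partial_{j+1})f=0$ at $y_j=y_{j+1}$. Also
$f(\mathbf y,\tau)=f(\mathbf y/\sqrt\tau,1)$. For ordered $\mathbf y$ one has
$0\le f\le1$, because $f(\mathbf y,1)$ is the limit of (\ref{Q}) with initial
positions $\lfloor y_j/\epsilon\rfloor$. As $\tau\to0$, $f$ tends locally
uniformly to 0 on $y_1<0$ (move the first contour far to the right) and to 1
on $y_1>0$ (move the last one far to the left, and use induction). By It\^o's
formula, $f(\mathbf Y(\tau)+x\mathbf 1,1-\tau)$ is a bounded martingale,
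where $\mathbf 1=(1,\dots,1)$. So $F_m(x)$ lies between the probabilities of
$-Y_1(1)<x$ and $-Y_1(1)\le x$, which proves (\ref{BM}).

\section{The drift rates}
The rates in \cite{RK} are one-step increments of moments. Their convergence
needs slightly more than (\ref{lim}). Consider
$$
d_t(s):=Q_{t+1}(s)-(1-\alpha)Q_t(s)-\alpha Q_t(s-1).
$$
This is the integral (\ref{Q}) with the extra factor
$$
\prod_j(1-\alpha+\alpha\xi_j)-\Big(1-\alpha+\alpha\prod_j\xi_j\Big).
$$
The factor vanishes to second order at $\xi_1=\dots=\xi_m=1$. At $\xi_m=1$
it reduces to the same factor with $m-1$ variables, and for $m=1$ it is
zero. So the argument leading to (\ref{lim}) shows that
$\epsilon^{-2}d_t(s)$ converges locally uniformly in $x$ and is bounded by
$Ce^{-|x|}$. With $Z(t):=z_1(t)-\alpha t$, summation by parts gives
\begin{align*}
\av{Z(t+1)}-\av{Z(t)}&=\sum_sd_t(s),\\
\av{Z^2(t+1)}-\av{Z^2(t)}&=\sigma^2+\sum_s\big(2s-1-2\alpha(t+1)\big)d_t(s).
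\end{align*}
These are Riemann sums in $x$ with mesh $\epsilon$. Hence $\sqrt t$ times the
first increment converges, and so does the second increment. Summing over
$t$ and comparing with (\ref{lim}), the limits must be
$-\sigma\av{\Lambda_m}/2$ and $\sigma^2\av{\Lambda_m^2}$.

Let $X_j$ be the position of particle $j$, and
$V_j:=\av{X_j}(t+1)-\av{X_j}(t)$. Using (\ref{inv}), one obtains for every
$n$ and every initial configuration
\begin{equation}\label{drift}
V_{n+1-r}=\alpha-\frac12\sqrt{\frac{\alpha(1-\alpha)}t}\;
\sum_{m=r}^na_{r,m}\av{\Lambda_m}+o(t^{-1/2}).
\end{equation}

To evaluate the moments, expand the determinant in (\ref{mns}) in cycles. A
cycle of length $l$ gives $1/(1-q^l)$ times the density of the Gaussian
vector for which the cyclic differences $(x_j-qx_{j+1})/(1-q)$ are
independent standard normal variables. Its covariance is
$\gamma(q^{|j-k|}+q^{l-|j-k|})/(1-q^l)$. Let $C_l$ be the distribution
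function of its maximum. For $\gamma<1$ one finds
\begin{equation}\label{F23}
F_2=\frac{\Phi^2-\gamma C_2}{1-\gamma},\qquad
F_3=\frac{S^2(\Phi^3-3\gamma\Phi C_2)+8\gamma^2C_3}{3(1-\gamma)^3},
\end{equation}
where $S:=\sqrt{3+\gamma^2}$. The variance and covariance are
$(1\pm\gamma^2)/2$ for $l=2$, and $(1+3\gamma^2)/S^2$ and $(1-\gamma^2)/S^2$
for $l=3$.

For a centered Gaussian vector, let $s_{jk}$ be the standard deviation of
$x_j-x_k$. The mean maximum is half the mean range. It is therefore
$s_{12}/\sqrt{2\pi}$ for a pair and $(s_{12}+s_{13}+s_{23})/(2\sqrt{2\pi})$
for a triple. So the laws $\Phi^3$, $\Phi C_2$ and $C_3$ have means
$3/(2\sqrt\pi)$, $(\gamma+S)/(2\sqrt\pi)$ and $3\gamma/(S\sqrt\pi)$. Using
$S^6-\gamma^2(9-\gamma^2)^2=27(1-\gamma^2)^2$, one arrives at
\begin{equation}\label{means}
\av{\Lambda_1}=0,\qquad\av{\Lambda_2}=\frac{1+\gamma}{\sqrt\pi},\qquad
\av{\Lambda_3}=\frac{27(1+\gamma)^3}{2\sqrt\pi\,S\,(S^3+9\gamma-\gamma^3)}.
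\end{equation}
For $n=2$ the sums in (\ref{drift}) are $\av{\chi_1}=-2\mu/\sqrt\pi$ and
$\av{\chi_2}=2\lambda/\sqrt\pi$, which reproduces \cite{RK}. For $n=3$ they
are
$$
\av{\chi_1}=q^3\av{\Lambda_3}-q[3]\av{\Lambda_2},\quad
\av{\chi_2}=[3]\av{\Lambda_2}-q[2]\av{\Lambda_3},\quad
\av{\chi_3}=\av{\Lambda_3}.
$$

\section{The diffusion rate}
Extending the definition of \cite{RK}, let
$$
\Delta^2:=\frac1n\sum_j\av{X_j^2}-\Big(\frac1n\sum_j\av{X_j}\Big)^2.
$$
Here $X_j$ may be replaced by $X_j-\alpha t=z_j-\alpha t+j$. By section 5,
the increments of both terms then converge, and the shifts by $j$ contribute
only $O(t^{-1/2})$ to them. Using (\ref{mix}), one obtains
\begin{align}\label{D}
\lim_{t\to\infty}\big[\Delta^2(t+1)-\Delta^2(t)\big]
&=\alpha(1-\alpha)\,D_n,\nonumber\\
D_n&=\sum_{m=1}^nw_m\av{\Lambda_m^2}-\Big(\sum_{m=1}^nw_m\av{\Lambda_m}\Big)^2.
\end{align}
Equivalently, $D_n$ is the variance of $\chi_r$ for a uniformly random rank
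$r$. For $\gamma=0$ one has $w_1=1$, so $D_n=1$.

From (\ref{F23}), $\av{\Lambda_2^2}=1+\gamma(1+\gamma)/2$. This gives
$D_2=1+\gamma^2(\frac12-\frac1\pi)$, the result of \cite{RK}. For a centered
Gaussian triple, normalize $x_1-x_2$ and $x_1-x_3$ to unit variance. Let
$\rho$ be their correlation, and $a,b$ their covariances with $x_1$. Two
Gaussian integrations by parts show that the event that $x_1$ is largest
contributes
$$
\av{x_1^2}\Big(\frac14+\frac{\arcsin\rho}{2\pi}\Big)
+\frac{2ab-\rho(a^2+b^2)}{2\pi\sqrt{1-\rho^2}}
$$
to the second moment of the maximum. With
$\phi:=\arctan(\gamma/\sqrt3)$, the second moments of $\Phi^3$, $\Phi C_2$
and $C_3$ are therefore
$$
1+\frac{\sqrt3}{2\pi},\qquad
1+\frac{\sqrt3\,\gamma}{2\pi}-(1-\gamma^2)\Big(\frac14+\frac\phi{2\pi}\Big),
\qquad\frac{1+3\gamma^2+2\sqrt3\,\gamma^2/\pi}{S^2}.
$$
Putting these and (\ref{means}) in (\ref{F23}) and (\ref{D}), one arrives at
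\begin{align}\label{D3}
D_3=1&+\frac{\gamma^2}{9(1-\gamma^2)^2}\Big\{3S^2(1+\gamma^2)
-\frac{128\gamma^2}{S^2}+\frac{12\gamma S^2\phi}\pi\nonumber\\
&+\frac{12\sqrt3(1-\gamma^2)(3-\gamma^2)
-4\big(S^3(1+\gamma^2)-2\gamma^2(9-\gamma^2)\big)^2}{\pi S^2}\Big\}.
\end{align}
The singularity at $\gamma=1$ is removable. There $\av{\Lambda_3^2}$ takes
its GUE value $3+9\sqrt3/(4\pi)$, and
$D_3=2+3\sqrt3/(4\pi)-1849/(576\pi)$.

For fixed $n$ and small $\gamma$, one has $w_2\sim(n-1)\gamma$,
$w_3\sim\frac43(n-1)(n-2)\gamma^2$ and $w_m=O(\gamma^{m-1})$. So
\begin{equation}\label{small}
D_n=1+(n-1)\Big[\frac12-\frac1\pi
+\frac{n-2}\pi\Big(\frac2{\sqrt3}-1\Big)\Big]\gamma^2+o(\gamma^2).
\end{equation}
The quadratic law expected in \cite{RK} thus holds to leading order. It is
not exact even for three particles, since $(D_3-1)/\gamma^2$ is about $0.46$
as $\gamma\to0$ and about $0.39$ at $\gamma=1$.

The sign of $D_n-1$ is not evident from (\ref{D}). It can be found from the
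joint law of the lags. Apply the scaling of section 4 to (\ref{joint}), with
$x_r=\epsilon(\alpha t-z_{n+1-r})$. Inside the chamber
$W:=\{x_1\le\dots\le x_n\}$, the quantity $\epsilon^{-n}P$ tends to
\begin{equation}\label{p}
p(\mathbf x):=[n]!\int_{\mathrm{Re}\,u_j=b_j}\;\prod_{j<k}
\frac{u_j-u_k}{u_j-qu_k}\prod_{j=1}^ne^{u_j^2/2+x_ju_j}\frac{\dd u_j}{2\pi i}.
\end{equation}
In $W$, $\max|x_j|$ is either $-x_1$ or $x_n$. Accordingly, move the first
contour far to the right or the last one far to the left. No pole is
crossed. This bounds $\epsilon^{-n}P$, $p$, and each derivative of $p$ by
$Ce^{-\max|x_j|}$. So $p$ is a smooth probability density on $W$, with
marginals $G_r$. The function $t^{-n/2}p(\mathbf x/\sqrt t)$ solves the heat
equation, and antisymmetry gives $\partial_jp=q\,\partial_{j+1}p$ at
$x_j=x_{j+1}$. That is,
\begin{align}
&\nabla^2p+\mathbf x\cdot\nabla p+np=0,\label{pde}\\
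&(\partial_{j+1}-\partial_j)p=\gamma\,(\partial_j+\partial_{j+1})p
\quad\hbox{at }x_j=x_{j+1}.\label{pbc}
\end{align}

For $\delta>0$ let $\Psi(p):=(p+\delta)\ln(1+p/\delta)-p$. The function
$\Psi(p(\mathbf x))$ also satisfies (\ref{pbc}), and the right-hand side of
(\ref{pbc}) is a derivative along the face. Integrating twice,
$$
\int_W\nabla^2\Psi(p)=-\gamma\sum_{j=1}^{n-1}\int_{x_j=x_{j+1}}
(\partial_j+\partial_{j+1})\Psi(p)
=-\gamma\sum_{j=1}^{n-1}(J_j-J_{j-1})=0.
$$
Here each face is parametrized by its distinct coordinates, $J_j$ is the
integral of $\Psi(p)$ over $x_j=x_{j+1}=x_{j+2}$, and $J_0=J_{n-1}=0$. Since
$W$ is a cone, $\int_W\mathbf x\cdot\nabla\Psi(p)=-n\int_W\Psi(p)$. With
(\ref{pde}) this gives
$$
\int_W\frac{|\nabla p|^2}{p+\delta}=n\int_W\big(p\Psi'(p)-\Psi(p)\big)\le n.
$$
Let $\delta\to0$, and note that $\nabla p$ vanishes at the interior zeros of
$p$. With $\bar x:=n^{-1}\sum\av{\chi_r}$, the field
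$\mathbf x-\bar x\mathbf 1$ is tangent to the faces. So, as in the
Cram\'er--Rao inequality,
$$
n^2=\Big(\int_W(\mathbf x-\bar x\mathbf 1)\cdot\nabla p\Big)^2
\le\int_W|\mathbf x-\bar x\mathbf 1|^2p\;\int_{p>0}\frac{|\nabla p|^2}p
\le n^2D_n.
$$
Equality would make $\nabla p$ proportional to
$(\mathbf x-\bar x\mathbf 1)p$, so $p$ would be an isotropic Gaussian
centered at $\bar x\mathbf 1$. The left-hand side of (\ref{pbc}) would then
vanish, which forces $\gamma=0$. Therefore
\begin{equation}\label{gt}
D_n>1\qquad\hbox{for all }n\ge2\hbox{ and all }\gamma>0.
\end{equation}

\section{The diffusion rate of many particles}
Let $(\chi_1,\dots,\chi_n)$ have the density (\ref{p}), and let $H$ be the
number of ranks with $\chi_r\le x$. Since
$\sum_{r\le H}q^{r-m}\qb{r-1}{m-1}=\qb Hm$, the limit of (\ref{samp}) is
\begin{equation}\label{H}
\Big\langle\qb Hm\Big\rangle=\qb nmF_m(x).
\end{equation}
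In particular,
\begin{equation}\label{one}
\sum_{r=1}^nq^{r-1}G_r=[n]\,\Phi.
\end{equation}
Now let $n\to\infty$, with $q$ depending on $n$ in any way.

Suppose first that $n\gamma\to\kappa<\infty$. Then $q^n\to e^{-2\kappa}$,
$[n]\to\infty$ and $F_2\to\Phi^2$. The cases $m=1,2$ of (\ref{H}) show that
$[H]/[n]$ tends to $\Phi(x)$ in mean square. Solving for $H$, one finds that
$n^{-1}\sum_rG_r(x)=\av H/n$ tends to
\begin{equation}\label{B}
\mathcal B_\kappa(x):=-\frac1{2\kappa}\ln\big[1-(1-e^{-2\kappa})\Phi(x)\big],
\qquad\mathcal B_0:=\Phi.
\end{equation}
Its derivative is the point-source profile of the viscous Burgers equation.
By (\ref{one}), the density of $n^{-1}\sum G_r$ is at most $q^{-n}g$, so the
moments converge too. Hence $D_n\to\mathcal D(\kappa)$, where
\begin{equation}\label{calD}
\mathcal D(\kappa):=\int x^2\,\dd\mathcal B_\kappa
-\Big(\int x\,\dd\mathcal B_\kappa\Big)^2.
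\end{equation}

Suppose next that $n\gamma\to\infty$. Two bounds are needed. The first is
\begin{equation}\label{up}
\limsup\frac1{n^2\gamma}\sum_r\av{\chi_r^2}\le2.
\end{equation}
By passing to subsequences, one may assume that $q\to1$ or that $q\le q_0<1$.
If $q\to1$, integrate $e^{\beta x^2}$ against (\ref{one}), with
$0<\beta<\frac12$. Jensen's inequality and $[n]\le n$ give
$$
\frac\beta n\sum_r\av{\chi_r^2}\le\frac{n-1}2\ln\frac1q-\frac12\ln(1-2\beta).
$$
Since $\ln(1/q)\sim2\gamma$, (\ref{up}) follows on letting $\beta\to\frac12$.
If $q\le q_0$, use the fermion levels. The recursion
$a\,\psi_k(a)=\sqrt{k+1}\,\psi_{k+1}(a)+\sqrt k\,\psi_{k-1}(a)$ gives
$\int a^{2l}\psi_k^2\le4^l(k+l)^l$. Bound $\Lambda_m^{2l}$ by
$\sum_jx_j^{2l}$, and apply Jensen's inequality for given levels. The result
is
$$
\av{\Lambda_m^2}\le4\gamma\,m^{1/l}\,(\av{k_m}+l).
$$
The variables $k_1,k_2-k_1-1,\dots,k_m-k_{m-1}-1$ are geometric, with ratios
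$q^m,\dots,q$. So $\av{k_m}\le m+C$, with $C$ depending only on $q_0$. The
choice $l=\lceil\sqrt m\,\rceil$ gives
$\av{\Lambda_m^2}\le4\gamma m(1+o(1))$ as $m\to\infty$. Finally
$\sum_r\av{\chi_r^2}=\sum_mnw_m\av{\Lambda_m^2}$ and $nw_m\le1/(1-q_0^m)$,
which proves (\ref{up}).

The second is a lower bound on $\chi_r$. Let $0<q<1$ and $\zeta>0$. From the
$q$-binomial theorem, (\ref{H}), (\ref{mns}) and $\qb nm\le1/(q;q)_m$,
$$
\av{(-\zeta;q)_H}\le\sum_{m\ge0}\frac{\zeta^mq^{m(m-1)/2}}{(q;q)_m}F_m(x)
=\det(1+\zeta K1_{(-\infty,x]}),
$$
where $F_0:=1$. Divide by $\det(1+\zeta K)=(-\zeta;q)_\infty$, and put
$\hat K:=\zeta K/(1+\zeta K)$, so that $0\le\hat K\le1$. Then
$$
\Big\langle\frac1{(-\zeta q^H;q)_\infty}\Big\rangle
\le\det(1-\hat K1_{(x,\infty)})\le\exp(-\mathrm{tr}\,\hat K1_{(x,\infty)}).
$$
Take $\zeta=q^{-r}$. If $H\ge r$, the quantity averaged on the left is at
least $e^{-1/(1-q)}$. By (\ref{K}), the first $r$ eigenvalues of $\hat K$
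exceed $\frac12$. Hence
\begin{equation}\label{low}
G_r(x)\le\exp\Big[\frac1{1-q}
-\frac12\int_{x/\sqrt\gamma}^\infty\;\sum_{k<r}\psi_k^2(a)\,\dd a\Big].
\end{equation}
By continuity this holds at $q=0$ as well. The sum is the mean eigenvalue
density of the $r\times r$ GUE. Let $0<\delta<1$ and
$x=2(1-\delta)\sqrt{\gamma r}$. By the semicircle law, the integral is at
least $c_\delta r$ for large $r$, with $c_\delta>0$. Since
$r(1-q)\ge r\gamma$, it follows that $G_r(x)\to0$ uniformly in
$r\ge\delta n$.

Now choose $r$ uniformly at random, and put $\hat\chi:=\chi_r/\sqrt{n\gamma}$
and $\hat r:=2\sqrt{r/n}$. By (\ref{low}), the positive part
$(\hat r-\hat\chi)_+$ tends to zero in probability. By (\ref{up}) it is
bounded in mean square, so its mean tends to zero. Since
$\av{\hat r^2}\to2$,
$$
\av{(\hat\chi-\hat r)^2}\le\av{\hat\chi^2}-\av{\hat r^2}
+4\av{(\hat r-\hat\chi)_+}\le o(1).
$$
The variance of $\hat r$ tends to $2-\frac{16}9$. Therefore
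\begin{equation}\label{lin}
D_n\sim\frac29\,n\gamma\qquad\hbox{whenever }n\gamma\to\infty.
\end{equation}

A diagonal sequence through the first case, compared with (\ref{lin}), shows
that $\mathcal D(\kappa)\sim2\kappa/9$ as $\kappa\to\infty$. Also
$\mathcal D$ is positive and continuous. Every sequence has a subsequence in
one of the two cases, so one arrives at
\begin{equation}\label{unif}
\lim_{n\to\infty}\;\sup_{0\le\gamma\le1}
\Big|\frac{D_n}{\mathcal D(n\gamma)}-1\Big|=0.
\end{equation}

\section{Concluding remarks}
The multi-particle problem posed in \cite{RK} is solved by (\ref{drift}) and
(\ref{D}), in a family with one more parameter. That parameter, $\theta$,
and the initial configuration drop out at large times. What remains is the
largest eigenvalue of the MNS model, whose Boltzmann factor $q$ is, for the
processes of \cite{RK}, the ratio of the two collision weights.

Two expectations of \cite{RK} are confirmed: every drift rate tends to
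$\alpha$, and the diffusion rate is the free one for $\lambda=\mu$. By
(\ref{gt}), it is strictly larger in all other cases. The quadratic
dependence on $\lambda-\mu$ is only the first term of (\ref{small}). For many
particles the relevant variable is $n|\lambda-\mu|$, and when it is large the
rate is asymptotic to $\frac29\,\alpha(1-\alpha)\,n|\lambda-\mu|$.

In all of this the limit $t\to\infty$ is taken before $n\to\infty$. The time
needed to reach these rates, as a function of $n$, has not been estimated.
It also remains open whether $D_n$ is monotonic in $n$ and in $\gamma$.

\end{document}
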